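# Hydrodynamic proof of a two-step transition to convective flow in hard-particle fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of 957 hard disks heated from below have suggested that convection sets in through two steps: flow appears at a temperature $T_c$, but carries more heat than the gravity-free fluid only above a higher temperature $T_J$. Here we prove this scenario for the steady compressible Navier-Stokes-Fourier equations of hard disks and spheres at small Knudsen number. Under weak driving we obtain both thresholds, a formula for their difference, and the condition under which the intermediate regime exists. For a dilute gas at arbitrary gravity we construct convective flows with suppressed transport throughout an explicit temperature window. The suppression comes from a change in the thermal resistance of the conduction state, and requires no percolation transition. We also exclude the piecewise-smooth discontinuous flows that had been proposed to describe it.

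## I. Introduction

A fluid layer heated from below stays at rest until buoyancy overcomes viscosity and heat diffusion, and then organizes into rolls. This Rayleigh-Bénard instability underlies transport in oceans, atmospheres and stars, and is a basic example of nonequilibrium pattern formation [1,2]. Within the Oberbeck-Boussinesq (OB) approximation it has a single threshold. Gravity does not affect the conductive heat current, and the current exceeds its conductive value as soon as the rolls appear [3].

Much is also known beyond this approximation. Compressibility shifts the threshold by the adiabatic gradient [4]. Linear analysis of a slightly rarefied gas shows that convection can start in a thin layer under the cold plate, with large wavenumbers [5]. Kinetic theory gives gravitational corrections to Fourier's law, of second order in the Knudsen number [6]. On the rigorous side, Nishida, Padula and Teramoto constructed bifurcating steady solutions of the compressible equations near the OB limit [7], and this limit has been justified for weak solutions [8]. To our knowledge, none of these works yields a second threshold.

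Such a threshold was found by Garrido and Hurtado [9] (see also [10]) in molecular dynamics of hard disks. They observed a *semi-convective regime* $T_c<T<T_J$ of bottom plate temperatures, in which the fluid moves but transports less heat than without gravity. They attributed $T_J$ to a percolation of advection zones and conjectured that the regime corresponds to piecewise-continuous Navier-Stokes solutions. They also expected it to survive in large systems and in three dimensions. Their evidence came from a single system size.

This work derives the two-step transition from hydrodynamics. Under weak driving we prove that
$$T_J-T_c\simeq\tfrac12(T_c-1)D_c ,$$
where $D_c$ is the fraction by which gravity reduces the *conductive* current at onset. We compute $D_c$, which can have either sign, and so determine when the semi-convective regime exists. For a dilute gas we further prove that semi-convective steady flows exist at every gravity. Finally, we show that piecewise-smooth steady flows have no jumps. All the results concern steady solutions of the hydrodynamic equations; dynamical stability is not addressed.

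## II. Model and conduction state

We consider a fluid in the unit square under gravity $(0,-g)$, with the top plate at temperature $1$ and the bottom plate at $T$. For spheres we consider flows independent of the third coordinate. Let $\eta$ be the local packing fraction, which serves as mass density, $\rho=\int\eta$ its mean, $\mathbf u$ the velocity and $\vartheta$ the temperature. Hard particles in dimension $d$ have $c_v=d/2$, and their pressure, conductivity and viscous stress are
$$p=\vartheta P(\eta),\qquad P=\eta Z(\eta),\qquad \kappa=\varepsilon\sqrt\vartheta\,k(\eta),$$
$$\mathsf S=\varepsilon\sqrt\vartheta\,\big[m(\eta)(\nabla\mathbf u+\nabla\mathbf u^{\mathsf T})+(m_L(\eta)-2m(\eta))(\nabla\!\cdot\!\mathbf u)\mathsf I\big].$$
Here $\varepsilon$ is proportional to the Knudsen number, so $\varepsilon\propto N^{-1/d}$ for $N$ particles at fixed $\rho$. With $\Theta=\frac23\vartheta^{3/2}$, the steady equations read
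$$
\begin{aligned}
\nabla\!\cdot(\eta\mathbf u)&=0,\\
\eta\,\mathbf u\!\cdot\!\nabla\mathbf u+\nabla p&=\nabla\!\cdot\mathsf S-g\eta\,\mathbf e_y,\\
\eta c_p\mathbf u\!\cdot\!\nabla\vartheta-\alpha\vartheta\,\mathbf u\!\cdot\!\nabla p&=\mathsf S\!:\!\nabla\mathbf u+\varepsilon\nabla\!\cdot(k\nabla\Theta),
\end{aligned}\tag{1}
$$
where $\alpha=Z/(\vartheta P')$ and $c_p=c_v+Z^2/P'$.

The side walls are reflecting: the fields extend with period 2 in $x$, with $u_x$ odd and all others even. The thermal walls of Ref. [9] conserve tangential momentum, so we take stress-free plates. We include the usual temperature jump [11]:
$$u_y=\partial_yu_x=0,\qquad \Theta+\varepsilon\ell(\eta)\,\partial_n\Theta=\Theta_{\rm plate},\tag{2}$$
with $n$ the outward normal. We assume only that $Z,P',k,m,m_L,\ell$ are smooth and positive. The heat current is $J=-\varepsilon\int_0^1k\,\partial_y\Theta|_{y=0}\,dx$.

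The *dilute gas* is the case $\rho=Z=1$ (after normalizing $\eta$), with constant $k,m,m_L$ and $\ell=\ell_0/\eta$. It has $c_p=2$ for disks and $c_p=5/2$ for spheres. We allow any $3/2<c_p\le5/2$.

At rest, Eqs. (1) reduce to $p'=-g\eta$ and $(k\Theta')'=0$. The current, $\Theta(0)$ and $p(0)$ are fixed by the two jump conditions and the total mass. The implicit function theorem gives a locally unique solution, smooth in $(g,T,\varepsilon)$ for small $\varepsilon$, in the two cases we need: any fluid near $g=0$, $T=1$, and the dilute gas at any $(g,T)$. We mark this conduction state with a bar. In terms of the resistivity $r=1/k$, its current is exactly
$$J_g^{\rm c}=\frac{\varepsilon G}{R_g},\qquad G=\tfrac23(T^{3/2}-1),\qquad R_g=\int_0^1r(\bar\eta)\,dy+\varepsilon\sum_{y=0,1}\ell(\bar\eta)\,r(\bar\eta).\tag{3}$$
Gravity therefore changes the current by redistributing mass. With $J_0=J^{\rm c}_0$, we define the *conduction deficit*
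$$D(g,T)=1-J^{\rm c}_g/J_0=(R_g-R_0)/R_g .$$

For the dilute gas at $\varepsilon=0$, $\bar\Theta$ is linear in $y$ and
$$\bar p=\bar p(1)\,e^{2g(\sqrt{\bar\vartheta}-1)/G}.\tag{4}$$
Hence $\bar p(0)=e^X\bar p(1)$ with $X=3g/(T+\sqrt T+1)$. The weight of the fluid gives $\bar p(0)-\bar p(1)=g$, so
$$\Sigma(g,T)\equiv\frac1{\bar\eta(1)}+\frac1{\bar\eta(0)}=\frac{e^X-1+T(1-e^{-X})}{g}.$$
The bulk resistance is constant in this case. Equation (3) then yields, locally uniformly in $(g,T)$,
$$D=\varepsilon\ell_0\,\frac{e^X-1-X-T(X-1+e^{-X})}{g}+O(\varepsilon^2).\tag{5}$$

## III. Onset of convection

We first study *weak driving*,
$$g=\varepsilon\gamma,\qquad T=1+\varepsilon\tau,$$
with $\gamma>0$ fixed and $\tau$ bounded. This keeps the Rayleigh number finite as $\varepsilon\to0$. In this section and the next, material coefficients are evaluated at $\eta=\rho$, $\vartheta=1$. We set $\nu=m/\rho$, $\chi=k/(\rho c_p)$ and
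$$\sigma=\tau-\frac{\alpha\gamma}{c_p},\qquad \sigma_c=\frac{8\pi^4\nu\chi}{\alpha\gamma},\qquad \tau_c=\frac{\alpha\gamma}{c_p}+\sigma_c .\tag{6}$$
Thus $\tau_c$ is the classical threshold of the square box, with its adiabatic correction [2,4].

Deviations from conduction are described by $U=(\mathbf v,q,\theta)$, where
$$\mathbf u=\varepsilon\mathbf v,\qquad \Theta=\bar\Theta+\varepsilon\theta,\qquad p=\bar p+\varepsilon p_0+\varepsilon^2q,\qquad \textstyle\int q=0.\tag{7}$$
The constant $p_0$ is fixed by the total mass. We write $\|U\|_j$ for the norm in $H^{j+1}\times H^j\times H^{j+1}$ and fix a large integer $s$. The roll amplitude is $a=4\int\theta\cos\pi x\sin\pi y$. Below, $o(1)$ denotes terms that vanish as $\varepsilon$ and $a$ tend to zero.

**Theorem 1.** *There is $a_0>0$ such that, for all small $\varepsilon$, Eqs. (1) and (2) have a branch of classical solutions, smoothly parametrized by $|a|<a_0$, with the following properties.*

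*(i) The branch leaves the conduction state at $T_c=1+\varepsilon[\tau_c+o(1)]$. Its temperature is even in $a$, increases strictly with $|a|$, and satisfies $T-T_c=\varepsilon a^2[\pi^2/(4\sigma_c)+o(1)]$.*

*(ii) The flow is a single roll. In the $C^1$ norm,*
$$\mathbf u=\varepsilon a\,\frac{2\pi^2\chi}{\sigma_c}\big[(-\sin\pi x\cos\pi y,\ \cos\pi x\sin\pi y)+o(1)\big].$$

*(iii) Along the branch, $d(J-J^{\rm c}_g)/dT=2\varepsilon k\,[1+o(1)]$.*

*(iv) For every $M$ there is $\delta>0$ such that, if $\varepsilon<\delta$ and $0\le\tau\le\tau_c+\delta$, each solution with $\|U\|_{s+1}\le M$ is the conduction state or lies on this branch.*

The proof is given in Appendices A and B. The leading coefficients are those of OB theory [3], and the existence statement is of the type obtained in Ref. [7]. What we need in addition is control of the *slope* of the current, uniformly in $\varepsilon$, with density-dependent coefficients and temperature jumps. This resolves a second threshold lying much closer to $T_c$ than the error of the OB approximation.

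## IV. Convective heat transport

We next compute the deficit under weak driving. Differentiating $\bar p=\bar\vartheta P(\bar\eta)$ and using hydrostatic balance gives
$$\bar\eta=\rho+\beta\,(y-\tfrac12)+O(\varepsilon^2),\qquad \beta=\rho\,[Z(T-1)-g]/P' .$$
Since $\int\bar\eta=\rho$ exactly, the bulk resistance is $r+r''\beta^2/24+O(\varepsilon^3)$. The first-order changes at the two plates cancel, so gravity alters the wall resistance only at $O(\varepsilon^3)$. Subtracting the case $g=0$,
$$D=\varepsilon^2\,\frac{r''}{24\,r}\Big(\frac{\rho}{P'}\Big)^2\gamma\,(\gamma-2Z\tau)+O(\varepsilon^3).\tag{8}$$

For the dilute gas $r''=0$ and the walls dominate. The temperature jumps are $O(\varepsilon^2)$, and $\Sigma=2+O(g^2+(T-1)^2)$. The jumps therefore change $\Sigma$ only by $O(\varepsilon^3)$. Expanding $\Sigma(g,T)-\Sigma(0,T)$ we find
$$D=\varepsilon^3\,\frac{\ell_0}{6}\,\gamma\,(2\gamma-3\tau)+O(\varepsilon^4).\tag{9}$$

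**Theorem 2 (two-step transition).** *Let $\varepsilon$ be small and $D_c=D(g,T_c)$. If $D_c>0$, there is a unique $T_J>T_c$ on the branch of Theorem 1 such that the rolls carry $J<J_0$ for $T_c<T<T_J$ and $J>J_0$ for $T>T_J$. Moreover,*
$$T_J-T_c=\tfrac12\,(T_c-1)\,D_c\,[1+o(1)].\tag{10}$$
*If $D_c\le0$, all rolls on the branch carry $J>J_0$.*

*Proof.* Write $J-J_0=(J-J^{\rm c}_g)-J_0D$. The function $D$ is smooth and vanishes at $g=0$, so $\partial_TD=O(\varepsilon)$. Also $D=O(\varepsilon^2)$, $J_0=\varepsilon k(T-1)[1+O(\varepsilon)]$ and $\partial_TJ_0=O(\varepsilon)$. Hence $\partial_T(J_0D)=O(\varepsilon^3)$.

By Theorem 1(iii), after reducing $a_0$ if necessary, $J-J_0$ increases strictly along the branch, with slope $2\varepsilon k[1+o(1)]$. It starts from $-J_0D_c=O(\varepsilon^4)$, while the branch covers a temperature interval of order $\varepsilon$. If $D_c>0$ there is thus exactly one zero. It occurs at an amplitude that vanishes with $\varepsilon$, which gives Eq. (10). If $D_c\le0$ there is no zero with $a\ne0$. ∎

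For the dilute gas, Eqs. (6) and (9) show that the two-step transition occurs above a critical gravity,
$$\gamma^2>\gamma_*^2=\frac{8\pi^4\nu\chi}{2/3-1/c_p},\tag{11}$$
and is absent for $\gamma<\gamma_*$. This holds for both disks and spheres. Above $\gamma_*$ the gap is
$$T_J-T_c\simeq\varepsilon^4\,\frac{\ell_0}{12}\,\gamma\tau_c\,(2\gamma-3\tau_c).$$
Furthermore, $D>0$ for all $1<T\le T_c$. The sequence is then suppressed conduction, suppressed convection and enhanced convection, as reported in Ref. [9].

At finite packing fraction, Eq. (8) gives a two-step transition when $r''(\rho)(\gamma-2Z\tau_c)>0$, and a single step when this product is negative. The gap is then of order $\varepsilon^3\propto N^{-3/d}$.

For disks with Henderson's equation of state [12], $Z=(1+\eta^2/8)/(1-\eta)^2$, the criterion simplifies. One has
$$Z-\frac{P'}Z=\frac{9\eta^2}{8(1-\eta)^2}-\frac{\eta^2}{4+\eta^2/2}\ge0,$$
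so that $\tau_c>\gamma Z/(P'+Z^2)\ge\gamma/(2Z)$. The two-step transition therefore occurs for every $\gamma$ if $r''(\rho)<0$, and for no $\gamma$ if $r''(\rho)>0$.

The Enskog conductivity [13] is proportional to
$$k=c^{-1}+3\eta+3.487\,\eta^2c,\qquad c=\frac{1-7\eta/16}{(1-\eta)^2}.$$
The sign of $r''$ is that of $2k'^2-kk''$, which equals about $-3.5$, $-1.5$ and $+1.3$ at $\eta=0$, $0.15$ and $0.2$. Thus the semi-convective regime exists at low packing fractions. The value $\rho=0.2$ used in Ref. [9] lies just past a change of sign, where the bulk term is small.

Note that the flow has no singularity at $T_J$. By Theorem 1 it varies smoothly through this point, and the roll fills the box from $T_c$ onward.

## V. Strong gravity

We now keep $g$ and $T-1$ fixed, of any size, in the dilute gas. The conduction profile is steepest at the top plate, where $-\bar\vartheta'=G$ for $\varepsilon=0$. It becomes superadiabatic there at the Schwarzschild temperature [5]
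$$T_S=\big(1+3g/2c_p\big)^{2/3}.$$
By Eq. (5), the leading deficit is positive exactly when $T<F(X)$, where
$$F(X)=\frac{e^X-1-X}{X-1+e^{-X}}=\frac{\int_0^1(1-t)e^{Xt}dt}{\int_0^1(1-t)e^{-Xt}dt}.$$
The function $F$ increases from $F(0)=1$, while $X$ decreases with $T$. The deficit therefore changes sign once, at the root $T_\times(g)>1$ of
$$T=F\Big(\frac{3g}{T+\sqrt T+1}\Big).\tag{12}$$

**Theorem 3.** *For the dilute gas and every $g>0$, one has $T_S<T_\times$. Let $T_*>T_S$, with $T_*\neq T_\times$. For all small $\varepsilon$, Eqs. (1) and (2) have classical solutions with $\mathbf u\not\equiv0$ at temperatures that tend to $T_*$ as $\varepsilon\to0$. These solutions carry $J<J_0$ if $T_*<T_\times$, and $J>J_0$ if $T_*>T_\times$.*

*Proof.* We have $2\int_0^1(1-t)e^{Xt}dt\ge1+X/3$ and $2\int_0^1(1-t)e^{-Xt}dt\le(1+X/3)^{-1}$. The second inequality is equivalent to
$$X^2-4X+6-2(X+3)e^{-X}\ge0 .$$
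The left side and its derivative vanish at $X=0$, and its second derivative is $2-2(1+X)e^{-X}\ge0$. Hence $F(X)\ge(1+X/3)^2$.

At $T=T_S$ one has $X=2c_p(\sqrt{T_S}-1)$. Since $c_p>3/2$,
$$T_S=(1+X/2c_p)^2<F(X),$$
and so $T_S<T_\times$.

Appendix C constructs rolls that bifurcate from conduction at a temperature $T_0\to T_*$. Their current tends to $J^{\rm c}_g(T_0)$ as their amplitude vanishes, and Eq. (5) gives the sign of $J-J_0$. ∎

The window $(T_S,T_\times)$ does not depend on $\varepsilon$ or $\ell_0$. The rolls of Theorem 3 are weak and narrow, and we do not claim that they are the ones selected by the dynamics.

The two temperatures can nevertheless be compared with the simulations. To allow roughly for excluded volume, we freeze $Z$ at $Z(0.2)=1.570$. A rescaling of velocities maps this fluid onto the dilute gas with $g\to g/Z$ and $c_p\to(1+Z)/Z$. The closed formulas then give:

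| $g$ | $T_S$ | $T_c$ measured [9] | $T_\times$ | $T_J$ measured [9] |
|---|---|---|---|---|
| 5 | 2.5 | 2.1 | 3.04 | 3.1 |
| 10 | 3.6 | 3.4 | 4.92 | 5.0 |
| 15 | 4.6 | 4.3 | 6.71 | 6.8 |

Freezing $Z$ is an uncontrolled approximation, and this comparison is not part of the theorems. Still, Eq. (12) has no adjustable parameter and matches the three measured values of $T_J$ to about 2%.

## VI. Piecewise-continuous flows

Can steady flows have jumps? Cut the box by finitely many compact $C^1$ arcs that meet only at their ends. Assume that no two arcs leave a point in the same direction, and that none is tangent to a wall. We call a weak solution *piecewise smooth* if its fields are $C^1$ up to the boundary of each piece, with $\eta,\vartheta>0$. We require finite entropy production, so that $\mathbf u,\vartheta\in H^1$.

**Theorem 4.** *A piecewise-smooth steady solution is continuous, provided that everywhere*
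$$2\varepsilon|\nabla\mathbf u|\max|m'|<\sqrt\vartheta\,\min P',\tag{13}$$
*where the extrema are taken over the range of $\eta$.*

Condition (13) always holds for the dilute gas. In general it says that strain rates are below the collision frequency, as hydrodynamics requires. The proof adapts the damping of density jumps known for time-dependent flows [14].

*Proof.* The fields $\mathbf u$ and $\vartheta$ are continuous, since they are piecewise $C^1$ and in $H^1$. Let $[\cdot]$ denote the jump across an arc with unit tangent $\mathbf t$. Where $[\eta]\ne0$, mass conservation makes $\mathbf u$ tangent to the arc.

The tangential strain $e=\mathbf t\cdot(\mathbf t\cdot\nabla)\mathbf u$ has no jump, and the normal viscous stress is $\varepsilon\sqrt\vartheta\,(m_L\nabla\!\cdot\!\mathbf u-2me)$. Define $\Gamma(\eta)$ by $\Gamma'=m_L/\eta$. On each side $m_L\nabla\!\cdot\!\mathbf u=-\mathbf u\!\cdot\!\nabla\Gamma$, so the balance of normal stress becomes
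$$\varepsilon\,\mathbf u\!\cdot\!\nabla[\Gamma]=-\sqrt\vartheta\,[P]-2\varepsilon e\,[m].$$
By condition (13), the right side is nonzero and opposite in sign to $[\Gamma]$. Wherever the jump is nonzero, including at endpoints, it follows that $\mathbf u\neq0$ and that $|[\Gamma]|$ increases strictly upstream.

Suppose $|[\Gamma]|$ has a positive maximum over all arcs. It cannot lie inside an arc. It cannot lie on a wall, where $\mathbf u\ne0$ would be tangent to both the wall and the arc. At an interior endpoint, all arcs with a nonzero jump are parallel to $\mathbf u$, and the jumps around the point sum to zero. There are then exactly two such arcs, with jumps of equal size, and one of them lies upstream. This contradicts maximality. ∎

## VII. Discussion

We have shown that the two-step transition follows from ordinary compressible hydrodynamics. Gravity redistributes mass and thereby changes the resistance of the conduction state, both in the bulk and at the plates. When the resistance has increased at onset, the rolls must reach a finite amplitude to make up the loss. The first threshold is a bifurcation, and the second is the crossing of two smooth curves.

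These results support two expectations of Ref. [9]: the effect requires compressibility, and it also occurs for spheres. They revise others. Under weak driving the effect involves no percolation, disappears when $D_c<0$, and occupies a range that shrinks with system size. The proposed discontinuous flows do not exist in the class of Theorem 4. The critical gravity in Eq. (11) and the crossing in Eq. (12) could be tested by simulating a dilute gas.

Several questions remain open. We have not derived Eqs. (1) from the particle dynamics, nor treated fluctuations, which may govern the streamline statistics of Ref. [9]. At strong gravity we have not followed the first branch of rolls up to its own crossing with $J_0$.

## Appendix A: Reduction of the steady problem

The continuity equation loses one derivative, so standard bifurcation theorems do not apply directly. We treat it as a transport equation for the pressure, using the effective viscous flux, as in the existence theory of Refs. [15].

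Let $\mathcal X_j$ be the space of $U$ with $\|U\|_j<\infty$, the parity of Sec. II, $\int q=0$, and $\mathbf v$ satisfying Eq. (2). Let $\mathcal Y_j=H^{j-1}\times H^j\times H^{j+1}$, with the same parity and a second component of zero mean.

Fix a constant $\ell_*>0$ on each plate. Let $\theta=\mathcal G_\varepsilon(f,h)$ solve
$$-\nabla^2\theta=f,\qquad \theta+\varepsilon\ell_*\partial_n\theta=\varepsilon h\ \text{ on the plates}.$$
For a harmonic function of horizontal wavenumber $K$, the boundary values are $O(\varepsilon/(1+\varepsilon K))$ times those of $h$. Consequently $\mathcal G_\varepsilon:H^{j-1}\times H^{j-1/2}\to H^{j+1}$ is bounded uniformly in $\varepsilon$. Also, with $\mathcal G_0$ the Dirichlet solver,
$$\|\mathcal G_\varepsilon(f,0)-\mathcal G_0f\|_{H^{j+1}}\le C\varepsilon\|f\|_{H^j}.\tag{A1}$$

Regard $\eta$ as a function of $(p,\Theta)$. Since $\partial_p\eta>0$, the mass constraint determines $p_0$ smoothly in terms of $U$. Put $\tilde{\mathsf S}=\mathsf S/\varepsilon^2$ and $\tilde\eta=(\eta-\bar\eta)/\varepsilon$, and let $\Pi$ remove the spatial mean. In the variables (7) the problem becomes
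$$
\begin{aligned}
-\nabla\!\cdot\tilde{\mathsf S}+\nabla q+\eta\,\mathbf v\!\cdot\!\nabla\mathbf v+\gamma\tilde\eta\,\mathbf e_y&=0,\\
\Pi(\nabla\!\cdot\!\mathbf v+\mathbf v\!\cdot\!\nabla\ln\eta)&=0,\\
\theta-\mathcal G_\varepsilon(f,h)&=0,
\end{aligned}\tag{A2}
$$
where
$$\varepsilon f=\nabla\ln k(\eta)\!\cdot\!\nabla\Theta-\nabla\ln k(\bar\eta)\!\cdot\!\nabla\bar\Theta-\frac{\eta c_p\mathbf v\!\cdot\!\nabla\vartheta-\alpha\vartheta\,\mathbf v\!\cdot\!\nabla p-\varepsilon^2\tilde{\mathsf S}\!:\!\nabla\mathbf v}{k(\eta)},$$
$$h=[\ell_*-\ell(\eta)]\,\partial_n\theta-\varepsilon^{-1}[\ell(\eta)-\ell(\bar\eta)]\,\partial_n\bar\Theta .$$
Inserting $\Pi$ loses nothing. If $\nabla\!\cdot(\eta\mathbf v)$ is a constant multiple of $\eta$, integration shows that the constant is zero.

For $j\ge3$, Sobolev product rules show that all terms in (A2) are smooth maps $\mathcal X_j\to\mathcal Y_j$, with one exception. This is $\mathbf w\!\cdot\!\nabla q$ in the second row, where $\mathbf w=\varepsilon^2(\partial_p\ln\eta)\mathbf v\in H^j$ is tangent to the plates. We can thus write
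$$LU+\mathcal T_{\mathbf w}U=\mathcal N(U,\lambda),\qquad \mathcal T_{\mathbf w}U=(0,\Pi(\mathbf w\!\cdot\!\nabla q),0).\tag{A3}$$
Here $L$ is the linearization at a reference state of rest, or its limit at $\varepsilon=0$. The parameter $\lambda$ is the deviation of $\tau$ from its reference value.

The operator $L$ is Fredholm of index zero. Indeed, after dividing the first row and $q$ by the reference viscosity, it is a compact perturbation of a triangular operator. The diagonal entries are the identity and a stress-free Stokes operator, which is invertible in our parity class.

**Lemma.** *Let $\Psi$ be a smooth vector with only a third component, and let $\mathfrak a$ be a bounded linear functional on $\mathcal X_2$. Assume that*
$$\tilde L(U,b)=(LU-b\Psi,\ \mathfrak a(U))$$
*is an isomorphism $\mathcal X_j\times\mathbb R\to\mathcal Y_j\times\mathbb R$ for $2\le j\le s$. For $3\le j\le s$, assume that $\mathcal N$ and $\mathbf w$ vanish at $U=0$, that they have bounded derivatives on a fixed ball, and that $D_U\mathcal N(0,\lambda)$ is sufficiently small.*

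*Then, for small $(a,\lambda)$, Eq. (A3) with $b\Psi$ added to its right side has a unique solution $(U,b)$ with $\mathfrak a(U)=a$ and $U$ in a small ball of $\mathcal X_s$. If $s$ is large enough, this solution is a $C^6$ function of $(a,\lambda)$ with values in $\mathcal X_3\times\mathbb R$. All bounds depend only on those in the hypotheses. If instead $L$ itself is invertible, $U=0$ is the only small solution of (A3).*

*Proof.* We first invert $\tilde L+\mathcal T_{\mathbf w}$. Let $\mu(y)$ and $\mu_L(y)$ be the reference values of $\sqrt\vartheta\,m$ and $\sqrt\vartheta\,m_L$. Solve $\tilde L(U,b)=((0,\phi,0),0)$ with $\phi\in H^{j-1}$, so that $U\in\mathcal X_{j-1}$.

The first row says that $\nabla[(q-\mu_L\nabla\!\cdot\!\mathbf v)/\mu]+\operatorname{curl}\omega$ is bounded in $H^{j-1}$, where $\omega$ is the vorticity. Since $\omega=0$ on the plates, $\operatorname{curl}\omega$ is solenoidal and tangent to them. The Helmholtz projection therefore bounds $q-\mu_L\nabla\!\cdot\!\mathbf v$ in $H^j$. The second row bounds $\nabla\!\cdot\!\mathbf v-\phi$ in $H^j$. Hence
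$$q=\mu_L\phi+\mathcal C\phi,\qquad \mathcal C:H^{j-1}\to H^j\ \text{bounded}.$$

It follows that inverting $\tilde L+\mathcal T_{\mathbf w}$ is equivalent to solving
$$(1+\mu_L\mathbf w\!\cdot\!\nabla)q=q_{\rm data}+\mu_L\!\int\!\mathbf w\!\cdot\!\nabla q-\mathcal C\,\Pi(\mathbf w\!\cdot\!\nabla q),\tag{A4}$$
where $q_{\rm data}\in H^j$ is the pressure obtained for $\mathbf w=0$. The operator on the left has the inverse
$$\phi\mapsto\int_0^\infty e^{-t}\,\phi\circ\varphi_{-t}\,dt,$$
with $\varphi_t$ the flow of $\mu_L\mathbf w$. For $j\geq3$, the standard transport estimate gives $\|\phi\circ\varphi_{-t}\|_{H^j}\le e^{Ct\|\mathbf w\|_{H^j}}\|\phi\|_{H^j}$. The inverse thus has norm at most 2 when $\mathbf w$ is small.

The last two terms in (A4) are $O(\|\mathbf w\|_{H^j}\|q\|_{H^j})$ in $H^j$. A Neumann series therefore solves (A4) uniquely, and (A4) itself bounds $\mathbf w\!\cdot\!\nabla q$ in $H^j$. So $\tilde L+\mathcal T_{\mathbf w}$ has a uniformly bounded inverse.

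Next, map $U$ to the solution $U'$ of
$$(\tilde L+\mathcal T_{\mathbf w(U)})(U',b)=(\mathcal N(U,\lambda),a).$$
For small $a$ this map preserves a small closed ball of $\mathcal X_s$. It is a contraction in $\mathcal X_{s-1}$, because
$$\|(\mathbf w_1-\mathbf w_2)\!\cdot\!\nabla q_2'\|_{H^{s-1}}\le C\|U_1-U_2\|_{s-1}\|U_2'\|_s .$$
The ball is complete in the lower norm. This gives existence, uniqueness and Lipschitz dependence on $(a,\lambda)$ in $\mathcal X_{s-1}$. The same argument without $b$ and $a$ proves the last assertion.

For smoothness, write the bordered equation as $\mathcal F(z,\zeta)=0$, with $z=(U,b)$ and $\zeta=(a,\lambda)$. The map $\mathcal F$ is smooth from level $j+1$ to level $j$. For $3\le j\le s-1$, $D_z\mathcal F$ differs from $\tilde L+\mathcal T_{\mathbf w}$ by a small bounded operator. It therefore has a uniformly bounded inverse $E(\zeta)$ at level $j$.

Taylor expansion at level $s-2$, together with the Lipschitz bound, gives $\partial_\zeta z=-E\,\partial_\zeta\mathcal F$. The identity
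$$E(\zeta')-E(\zeta)=-E(\zeta')\,[D_z\mathcal F(\zeta')-D_z\mathcal F(\zeta)]\,E(\zeta)$$
allows this formula to be differentiated repeatedly. Each differentiation costs finitely many levels, so a large $s$ suffices. ∎

Solutions of the original problem are exactly those with $b(a,\lambda)=0$.

## Appendix B: Rolls under weak driving

Here we prove Theorem 1. Take $\ell_*=\ell(\rho)$. The conduction state is smooth in $(\tau,\varepsilon)$ and uniform at $\varepsilon=0$. Taylor's formula gives
$$\tilde\eta=-\alpha\rho\,\Pi\theta+O(\varepsilon),\qquad f=\frac{\sigma v_y-\mathbf v\!\cdot\!\nabla\theta}{\chi}+O(\varepsilon),\qquad h=O(\varepsilon).$$
These expansions hold with all derivatives in $(U,\tau)$ on bounded sets. At $\varepsilon=0$, Eqs. (A2) are the OB equations. Let $L$ be their linearization at $\tau_c$. By the expansions and (A1), $D_U\mathcal N(0,\lambda)=O(\varepsilon+|\lambda|)$.

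Eliminate the velocity in the mode $\theta=\cos n\pi x\,\sin n'\pi y$. The third row of $L$ then multiplies this mode by $1-8n^2/(n^2+n'^2)^3$, which vanishes only for $n=n'=1$. The Lemma therefore applies uniformly in $\varepsilon$, with $\Psi=(0,0,\cos\pi x\sin\pi y)$ and $\mathfrak a$ the amplitude of Sec. III.

The reflection $x\to1-x$ and uniqueness show that $b$ is odd in $a$. They also show that the excess current $\xi=(J-J_g^{\rm c})/\varepsilon^2$ is even in $a$, and it vanishes at $a=0$. Both functions are bounded in $C^6$, uniformly in $\varepsilon$.

By compactness in $\mathcal X_{s-1}$ and uniqueness at $\varepsilon=0$, the solutions converge as $\varepsilon\to0$ for each $(a,\tau)$. By the Arzelà-Ascoli theorem, $U$ (in $\mathcal X_3$), $b$ and $\xi$ converge in $C^5$.

At $\varepsilon=0$ the expansion is the classical one [3]. At order $a$, $\theta=a\cos\pi x\sin\pi y$, and the velocity is the roll of part (ii). For this roll $\mathbf v\!\cdot\!\nabla\mathbf v$ is a gradient, and
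$$\mathbf v\!\cdot\!\nabla\theta=(\pi^3\chi/\sigma_c)\,a^2\sin2\pi y .$$
At order $a^2$ the velocity thus vanishes, and the temperature correction is $-(\pi a^2/4\sigma_c)\sin2\pi y$. Projecting the next order on $\Psi$, and evaluating the wall flux, we obtain
$$\frac ba=1-\frac\sigma{\sigma_c}+\frac{\pi^2a^2}{4\sigma_c^2}+O(a^4),\qquad \xi=\frac{k\pi^2a^2}{2\sigma_c}+O(a^4).$$

For small $\varepsilon$, the implicit function theorem solves $b/a=0$ for an even function $\tau(a)$. This function converges in $C^4$ on a fixed interval as $\varepsilon\to0$. Along it,
$$\frac{d\tau}{da}=a\Big[\frac{\pi^2}{2\sigma_c}+o(1)\Big],\qquad \frac{d\xi}{da}=a\Big[\frac{k\pi^2}{\sigma_c}+o(1)\Big].$$
This proves (i), (ii) and (iii).

For (iv), take solutions bounded in $\mathcal X_{s+1}$, with $\varepsilon\to0$ and $\tau\to\tau_*\le\tau_c$. A subsequence converges in $\mathcal X_s$ to an OB solution. The limit obeys
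$$\nu\|\nabla\mathbf v\|^2=\alpha\gamma\!\int\!\theta v_y,\qquad \chi\|\nabla\theta\|^2=\sigma\!\int\!\theta v_y .$$
Fourier expansion gives $8\pi^4(\int\theta v_y)^2\le\|\nabla\mathbf v\|^2\|\nabla\theta\|^2$, with nontrivial equality only in the critical mode. The limit therefore vanishes if $\sigma<\sigma_c$. It also vanishes at $\sigma_c$, because a pure critical mode leaves $\mathbf v\!\cdot\!\nabla\theta$ unbalanced.

The solutions thus enter the uniqueness ball of the Lemma. If $\tau_*=\tau_c$, they are conductive or lie on the branch. If $\tau_*<\tau_c$, the OB linearization at $\tau_*$ is invertible and they are conductive. ∎

## Appendix C: Rolls under strong gravity

Here we construct the rolls of Theorem 3. We work with fields of period $2\pi/K$ in $x$, where $K$ is an integer multiple of $\pi$, so the side conditions hold. All estimates are uniform for $T$ near $T_*$.

Linearizing Eqs. (1) for the dilute gas gives
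$$\nabla\!\cdot(\bar\eta\mathbf u)=0,\qquad -\nabla\!\cdot\mathsf S+\nabla p_1+\frac{gp_1}{\bar\vartheta}\mathbf e_y=B\Theta_1\mathbf e_y,\qquad -\varepsilon k\nabla^2\Theta_1=Vu_y,$$
with $B=g\bar\eta/\bar\vartheta^{3/2}$ and $V=-\bar\eta(c_p\bar\vartheta'+g)$. On the plates,
$$\Theta_1+\varepsilon\ell_0\bar\eta^{-1}\partial_n\Theta_1=\varepsilon\ell_0\bar\eta^{-2}\eta_1\,\partial_n\bar\Theta,\qquad \eta_1=p_1/\bar\vartheta-B\Theta_1/g .$$

The relevant weight is $W=VB/(km\sqrt{\bar\vartheta})$, evaluated at $\varepsilon=0$. Put $t=\sqrt{\bar\vartheta}$ and $z=gt/(c_pG)$. Then $W>0$ exactly where $z<1$, and there Eq. (4) gives
$$\frac{d\ln W}{d\ln t}=4c_pz-8-\frac1{1-z}\le2-10(1-z)-\frac1{1-z}<0 .$$
For $T>T_S$, $W$ therefore has its unique maximum at $y=1$, with $W'(1)>0$. The maximum is
$$W_1(T)=\frac{g^3(c_pG-g)}{km\,(e^X-1)^2},$$
which increases strictly with $T$. We choose
$$K=\pi\big\lfloor\pi^{-1}(W_1(T_*)/\varepsilon^2)^{1/4}\big\rfloor,$$
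so that $\varepsilon^2K^4\to W_1(T_*)$ and $\varepsilon K=O(1/K)$.

Consider the harmonic of wavenumber $K$, and use Sobolev norms in which each derivative carries a factor $1/K$. Let $A=1-K^{-2}\partial_y^2$ with Dirichlet conditions. Set $\mathbf u=\hat{\mathbf u}/(\varepsilon mK^2)$ and $p_1=\sqrt{\bar\vartheta}\,\hat p/K$.

The first two equations become a constant-coefficient Stokes system with force $B\Theta_1\mathbf e_y/\sqrt{\bar\vartheta}$, perturbed by an operator of norm $O(1/K)$ from $H^2\times H^1$ to $L^2\times H^1$. Sine and cosine series invert the Stokes system uniformly in $K$. Hence
$$\hat u_y=A^{-2}(B\Theta_1/\sqrt{\bar\vartheta})+O(1/K)\|\Theta_1\|,\qquad \|\hat p\|_{H^1}\le C\|\Theta_1\|,$$
where $\|\cdot\|$ is the $L^2$ norm.

Now let $\psi=-K^{-2}\nabla^2\Theta_1$. Then $\Theta_1-A^{-1}\psi$ is a combination of $e^{-Ky}$ and $e^{-K(1-y)}$. The plate condition and the trace inequality give
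$$\|\Theta_1\|_{H^2}\le C\|\psi\|,\qquad \Theta_1=A^{-1}\psi+O(\varepsilon K)\|\psi\| .$$
The first bound is uniform even if $\varepsilon K$ is large, since the Robin coefficient is positive.

Negative powers of $A$ act on odd periodic extensions by convolution with an integrable kernel that decays exponentially on the scale $1/K$. Their commutators with Lipschitz functions are therefore $O(1/K)$. The heat equation reduces to $\psi=\mathcal K\psi$, where
$$\varepsilon^2K^4\,\mathcal K=\mathcal M+O(1/K),\qquad \mathcal M=A^{-3/2}WA^{-3/2},\tag{C1}$$
in the operator norm of $L^2(0,1)$.

The positive eigenvalues $M_1\ge M_2\ge\dots$ of the self-adjoint operator $\mathcal M$ are the max-min values of $\langle W\phi,\phi\rangle/\langle A^3\phi,\phi\rangle$. Since $A^3\ge1-3K^{-2}\partial_y^2$, they are bounded above by those of the Dirichlet problem $W\phi=M(\phi-3K^{-2}\phi'')$. The standard Airy asymptotics of this Sturm-Liouville problem give
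$$M_j\le W_1-\big(3W_1W'(1)^2\big)^{1/3}z_j\,K^{-2/3}+o(K^{-2/3}),\tag{C2}$$
where $-z_j$ is the $j$th zero of $\mathrm{Ai}$.

For $j=1$ the bound is attained. Take as trial function
$$\phi=\mathrm{Ai}\big[(W'(1)K^2/3W_1)^{1/3}(1-y)-z_1\big],$$
cut off near $y=0$. It satisfies $\phi=\phi''=0$ at both plates, and the remaining terms of $A^3$ contribute only $O(K^{-4/3})$.

The gap $M_1-M_2$ is thus at least of order $K^{-2/3}$, which dominates the error in (C1). It follows that $\mathcal K$ has a real, algebraically simple eigenvalue $\Lambda(T)$, which converges uniformly to $W_1(T)/W_1(T_*)$. It is analytic in $T$, because the conduction state is. Since $W_1$ is strictly increasing, $\Lambda-1$ changes sign at an isolated zero $T_0$, which can be chosen so that $T_0\to T_*$.

No other harmonic is marginal at $T_0$. For wavenumber $nK$, the uniform bounds above give $\|\mathcal K\|\le C/n^4$, which excludes all $n$ beyond a fixed $n_0$. For $2\le n\le n_0$, Eq. (C1) gives $\langle\mathcal K\psi,\psi\rangle\le[1/16+o(1)]\|\psi\|^2$. For $n=0$, parity and continuity force $\mathbf u=0$. The mass constraint and hydrostatic balance then bound $p_1$ by $C\Theta_1$ in the supremum norm, and the plate conditions force the linear function $\Theta_1$ to vanish for small $\varepsilon$.

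Now fix $\varepsilon$, and let $L(T)$ be the linearization of (A2). The eigenfunction of $\mathcal K$ defines smooth vectors $U_T$ and $\Psi_T$, continuous in $T$, such that
$$L(T)U_T=(1-\Lambda(T))\Psi_T .$$
The vector $\Psi_T$ has only a third component. The kernel of $L=L(T_0)$ is spanned by $U_{T_0}$, and algebraic simplicity implies that $\Psi=\Psi_{T_0}$ is not in its range. Choose $\mathfrak a$ with $\mathfrak a(U_{T_0})=1$. The Lemma then applies.

Let $\mathfrak b_T$ denote the $b$-component of $\tilde L(T)^{-1}(\,\cdot\,,0)$, so that $\mathfrak b_{T_0}(\Psi)=-1$. Differentiating the bordered equation at $a=0$ and comparing with $U_T$ gives
$$\mathfrak a(U_T)\,\partial_ab(0,T)=-(1-\Lambda(T))\,\mathfrak b_T(\Psi_T).$$
Therefore $\partial_ab(0,T)$ changes sign at $T_0$.

By the intermediate value theorem, for each small $a\ne0$ there is a temperature $T(a)$ with $b(a,T(a))=0$, and $T(a)\to T_0$ as $a\to0$. The resulting solutions are $U=aU_{T_0}+o(a)$. Their velocity is nonzero, since a kernel vector with $u_y=0$ would have $\psi=0$. ∎
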